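# A convergent hierarchy of Hamiltonian weak-wave models for shallow-water flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** An optimal-transport change of variables is shown to turn the rotating shallow-water equations, without approximation, into a Hamiltonian system with the cosymplectic operator of the weak-wave model of Nore & Shepherd (1997). Their model is the quadratic truncation of the new Hamiltonian. The truncation of degree $N+2$ is also Hamiltonian, and its error is proved to be $O((C\epsilon)^{N+1}t)$ for times of order $1/\epsilon$, where $\epsilon$ is the Froude number. The response to a disturbance is reproduced with the same relative error, however weak the disturbance. With a spectral filter that preserves this accuracy for smooth data, every truncation has global smooth solutions and a finite-amplitude stability theorem. A scattering problem shows that the quadratic model makes an order-one relative error in the wave field on the vortical timescale.

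## 1. Introduction

Large-scale flow in the atmosphere and oceans consists mainly of slow vortical motion, accompanied by fast inertia-gravity waves. Two things may be asked of a reduced model of their interaction. It should approximate the parent equations to a known order. It should also keep their Hamiltonian structure, on which conservation laws and stability theorems depend. In Eulerian variables these demands conflict, because truncating the cosymplectic operator generally destroys Jacobi's identity.

Nore & Shepherd (1997, hereafter NS) chose the second demand. For shallow-water flow they replaced the operator by the direct product of the quasi-geostrophic operator and a canonical wave operator, and kept the quadratic part of the energy. They identified two shortcomings of the result. It is not a term in a rigorous expansion, and its formal justification fails if the waves are too weak. They described the construction of such an expansion for non-canonical systems as an open problem.

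Later work has addressed parts of this problem. The leading-order averaged equations were justified by Embid & Majda (1996) and Babin, Mahalov & Nicolaenko (1997), and formal higher-order corrections were studied by Thomas (2016). Wave-averaged variational models, such as those of Xie & Vanneste (2015) and Salmon (2016), have conservation laws but are derived formally. Morrison & Vanneste (2016) and Viscondi, Caldas & Morrison (2017) transform a non-canonical operator into a constant one about a reference state. This cannot retain vortical dynamics about a state of rest, where the vortical part of the operator vanishes. Zeitlin (1992) discussed the underlying geometry of wave and vortex variables. We know of no earlier hierarchy of wave–vortex models that is Hamiltonian at every order and is proved to converge to shallow-water flow.

Here we construct one. The main observation is that the operator of NS is exact, provided the variables are defined through the polar factorization of Brenier (1991). Only the Hamiltonian then has to be expanded. The kinematics of a time-dependent polar factorization are due to Loeper (2005), and Minz, Baker & Vanneste (2026) have used the factorization in Lagrangian averaging. The principle that a section of a bundle splits a reduced Poisson bracket is classical (see Montgomery, Marsden & Ratiu 1984). Our contributions are its explicit realization for rotating shallow water, the resulting models, and the theorems about them.

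Section 2 fixes notation. The exact transformation and the hierarchy are derived in Section 3, and their invariants are given in Section 4. Section 5 proves the error estimates. Section 6 treats nonlinear stability, gravity-wave emission and global regularity. Section 7 examines the scattering of a wave by a jet, and Section 8 discusses limitations. Multilinear estimates are proved in the Appendix.

## 2. The shallow-water system

Let $L_0$ be a length scale, $U_0$ a velocity scale and $H_*$ the mean depth. Measure time in units of $L_0/\sqrt{gH_*}$, and put $\epsilon=U_0/\sqrt{gH_*}$ and $b=fL_0/\sqrt{gH_*}$. With depth $H_*(1+\epsilon\eta)$, the equations are

$$
u_t+\epsilon\,u\cdot\nabla u+b\,u^\perp+\nabla\eta=0,\qquad \eta_t+\nabla\cdot[(1+\epsilon\eta)u]=0, \tag{2.1}
$$

where $u^\perp=(-u_2,u_1)$. We fix $b$, which may be zero. These units then differ from those of NS by constant factors. The vortical timescale is $1/\epsilon$. The potential-vorticity anomaly $(\operatorname{curl}u-b\eta)/(1+\epsilon\eta)$ is materially conserved, and the energy is $\frac12\int[(1+\epsilon\eta)|u|^2+\eta^2]$.

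The domain is the plane, the cylinder ($2\pi$-periodic in $x$), or the torus. On the torus we take $\int\eta=0$ and $\int(1+\epsilon\eta)u=0$. The second condition is achieved by moving to a frame that performs an inertial oscillation.

The state of a model is a pair $\sigma=(v,\theta)$, consisting of a vector field and a scalar, with zero means on the torus. Put

$$
Q=Q[\sigma]=\operatorname{curl}v-b\theta,\qquad \Delta=\nabla\cdot v .
$$

In the variables $(Q,\Delta,\theta)$ the cosymplectic operator of NS is

$$
J=\begin{pmatrix}-\epsilon\,\partial(Q,\cdot)&0&0\\0&0&-\nabla^2\\0&\nabla^2&0\end{pmatrix},\qquad \partial(f,g)=f_xg_y-f_yg_x. \tag{2.2}
$$

We shall use the bounded Fourier multipliers $P=\nabla^\perp\nabla^{-2}\operatorname{curl}$ and $R=(\nabla\otimes\nabla)\nabla^{-2}$. For a Hamiltonian $\mathcal H$, let $\mathcal H'=(m,\pi)$ be its $L^2$ gradient with respect to $(v,\theta)$, and put $V=Pm$. The system generated by (2.2) is

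$$
\sigma_t=X(\sigma)\equiv L\,\mathcal H'(\sigma)-\epsilon\,\big(P(QV^\perp),0\big),\qquad L(m,\pi)=(-b\,m^\perp-\nabla\pi,\,-\nabla\cdot m). \tag{2.3}
$$

Indeed, (2.3) is equivalent to

$$
Q_t+\epsilon V\cdot\nabla Q=0,\qquad \Delta_t=b\operatorname{curl}m-\nabla^2\pi,\qquad \theta_t=-\nabla\cdot m. \tag{2.4}
$$

If $m=\nabla^\perp\Psi+\nabla p$, the derivatives of $\mathcal H$ with respect to $(Q,\Delta,\theta)$ are $(-\Psi,-p,\pi-b\Psi)$, and applying (2.2) to them gives (2.4). Note that $L$ is skew-adjoint and that $Q[L\,\cdot\,]=0$. The model of NS is (2.3) with

$$
\mathcal H_0=\tfrac12\int(|v|^2+\theta^2).
$$

We write $\|\cdot\|_k$ for the Sobolev norm of order $k$, and

$$
|\sigma|_k^2=\|\sigma\|_k^2+\|Q[\sigma]\|_k^2 .
$$

Throughout, $s\ge4$ is an integer.

## 3. A hierarchy of Hamiltonian models

### *(a) The change of variables*

Suppose that $\epsilon\|\sigma\|_s$ is small. Define

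$$
A=-R\theta,\qquad F=I+\epsilon A,\qquad j=-\theta+\epsilon\det A,\qquad Z=\nabla^\perp\nabla^{-2}\det A, \tag{3.1}
$$

so that $\det F=1+\epsilon j$. The Appendix shows that $Z\in H^s$ on all three domains.

The symmetric matrix $A$ is the Jacobian matrix of a vector field $\xi$, determined up to a constant. Hence $\Phi(\mathbf x)=\mathbf x+\epsilon\xi$ is a diffeomorphism and the gradient of a convex function. We regard $\mathbf x=(x,y)$ as a reference position and $\Phi(\mathbf x)$ as the physical position. Define $w$ by

$$
w+\epsilon P(Aw)=v-\epsilon bZ, \tag{3.2}
$$

which is solved by a Neumann series, and define the physical fields by

$$
u\circ\Phi=w,\qquad \eta\circ\Phi=-\frac{j}{1+\epsilon j}. \tag{3.3}
$$

The depth is then $1/\det F$, so $\Phi$ is the optimal map from a uniform layer to the actual one. The divergence and curl of (3.2) give

$$
\nabla\cdot w=\Delta,\qquad \operatorname{curl}(Fw)+bj=Q. \tag{3.4}
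$$

Since $\operatorname{curl}(Fw)=\det F\,(\operatorname{curl}u)\circ\Phi$, it follows that $Q(\mathbf x)$ is exactly the potential-vorticity anomaly at $\Phi(\mathbf x)$.

All sufficiently smooth data arise in this way when $\epsilon$ is small. Given $(u,\eta)$, solve

$$
\hat\theta=\eta-\epsilon\det(R\hat\theta)
$$

by contraction in $H^s$, and let $\hat\xi$ have Jacobian matrix $-R\hat\theta$. The map $\mathrm{id}-\epsilon\hat\xi$ has determinant $1+\epsilon\eta$. Its inverse $\Phi$ has a symmetric Jacobian matrix $I+\epsilon A$, so $A=-R\theta$ with $\theta=-\operatorname{tr}A$. Finally, set $w=u\circ\Phi$ and read $v$ from (3.2). By the usual composition estimates, a bound on $(u,\eta,\operatorname{curl}u)$ in $H^s$ gives a bound on $|\sigma|_s$ that is uniform in small $\epsilon$.

### *(b) The exact equations*

In the new variables the shallow-water energy is

$$
\mathcal H=\int\Big\{\tfrac12|w|^2+e(j)\Big\}\,d\mathbf x,\qquad e(j)=\frac{j^2}{2(1+\epsilon j)}. \tag{3.5}
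$$

Let $\sigma(t)$ solve (2.3) with this Hamiltonian. We show that (3.3) solves (2.1). We fix the constant in $\xi$ by requiring

$$
\xi_t=(I-P)m. \tag{3.6}
$$

This is consistent, because (2.4) gives $A_t=R\,\nabla\cdot m$, which is the Jacobian matrix of $(I-P)m$.

Varying $v$ in (3.5) gives $m=(I+\epsilon AP)^{-1}w$. Therefore

$$
w=m+\epsilon AV=\xi_t+FV. \tag{3.7}
$$

Let $\gamma_t$ be the area-preserving flow of $\epsilon V$. By (3.7), the paths $\Phi\circ\gamma_t$ move with velocity $\epsilon u$. The Jacobian of this map is the reciprocal of the depth, so the continuity equation holds.

Let $E$ be the left-hand side of the momentum equation in (2.1). By (2.4), potential vorticity is constant along the paths $\Phi\circ\gamma_t$. Together with continuity, this says that $\operatorname{curl}E=0$. Thus

$$
G\equiv E\circ\Phi=w_t+\epsilon V\cdot\nabla w+b\,w^\perp+(\nabla\eta)\circ\Phi\quad\text{satisfies}\quad \operatorname{curl}(FG)=0. \tag{3.8}
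$$

To find $\nabla\cdot G$, vary $\theta$ at fixed $v$. Take $\delta\theta=-\nabla^2f$ with $f$ a test function, so that $\delta A=D^2f$. Then

$$
\delta j=\operatorname{cof}F:D^2f,\qquad \delta\det A=\operatorname{curl}(A\nabla^\perp f),\qquad \delta Z=P(A\nabla^\perp f).
$$

Using (3.2) we obtain

$$
\delta\mathcal H=\int\Big\{-\epsilon\,V\cdot(D^2f)w-\epsilon b\,AV\cdot\nabla^\perp f+e'(j)\operatorname{cof}F:D^2f\Big\}.
$$

The rows of $\operatorname{cof}F$ are non-divergent, and $e''(j)=(1+\epsilon j)^{-3}$. Hence, by (3.3),

$$
\nabla\cdot\big(e'(j)\operatorname{cof}F\big)=(1+\epsilon j)^{-2}F^{-1}\nabla j=-(\nabla\eta)\circ\Phi. \tag{3.9}
$$

Integration by parts, with $\nabla\cdot V=0$, now gives

$$
-\nabla^2\pi=-\epsilon\,\nabla\cdot(V\cdot\nabla w)+\epsilon b\operatorname{curl}(AV)-\nabla\cdot[(\nabla\eta)\circ\Phi].
$$

Insert this in the second equation of (2.4), and use $\Delta=\nabla\cdot w$ and $m+\epsilon AV=w$. The result is $\nabla\cdot G=0$.

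The field $G$ is square integrable. On the torus its mean vanishes, by (3.9) and because $w$ has zero mean. So $G=PG$, while $P(FG)=0$ by (3.8). Thus $\int G\cdot FG=0$. Since $F$ is positive definite, $G=0$. Classical solutions of (2.1) are unique, so we have proved the following.

**Theorem 1.** *As long as $\epsilon|\sigma|_s$ remains small, the transformation (3.1)–(3.3), (3.6) carries solutions of the system with operator (2.2) and Hamiltonian (3.5) to the shallow-water solutions with the corresponding initial data. All data with $(u,\eta,\operatorname{curl}u)$ bounded in $H^s$ are covered when $\epsilon$ is small.*

### *(c) Truncation*

Expanding (3.2) and (3.5) gives a convergent series $\mathcal H=\sum_{n\ge0}\epsilon^n\mathcal H_n$, with $\mathcal H_n$ homogeneous of degree $n+2$. Its first term is the Hamiltonian of NS. The next is

$$
\mathcal H_1=\int\Big\{\tfrac12\theta^3-\theta\det A-Pv\cdot Av-b\,v\cdot Z\Big\}. \tag{3.10}
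$$

The first corrected model is therefore (2.3) with

$$
\begin{aligned}
m&=v-\epsilon\big[APv+P(Av)+bZ\big],\\
\pi&=\theta+\epsilon\big[\tfrac32\theta^2-\det A+R:(\theta\operatorname{cof}A+Pv\otimes v)-b\nabla^{-2}\operatorname{curl}(APv)\big].
\end{aligned}
$$

At every order the model involves only products and constant-coefficient inversions.

For Section 6 it is useful to allow a filter. Fix a smooth function $\varrho$ with $0\le\varrho\le1$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $K\ge1$, let $S$ multiply the Fourier mode $\mathbf k$ by $\varrho(|\mathbf k|/K)$. The value $K=\infty$ means no filter. The *model of order $N$* is (2.3) with

$$
\mathcal H^{N,K}(\sigma)=\mathcal H_0(\sigma)+\sum_{n=1}^N\epsilon^n\mathcal H_n(S\sigma). \tag{3.11}
$$

Its physical fields are defined by (3.3) and (3.6). The case $N=K=\infty$ is the shallow-water system.

## 4. Symmetries and conservation laws

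All the models share the operator (2.2), so Jacobi's identity holds at every order. Each model conserves its Hamiltonian and the Casimirs $\int C(Q)\,d\mathbf x$. By (3.3) and (3.4), these are exactly the shallow-water Casimirs of the reconstructed physical fields, including the factor of depth.

The Hamiltonians (3.11) are invariant under translations and, in the plane, under rotations. The generators of these symmetries depend only on the operator. The invariants found by NS therefore hold unchanged at every order, whenever the domain has the symmetry and the integrals converge. With $\nabla\chi=(I-P)v$, they are

$$
\int\Big(\frac{yQ}{\epsilon}+\theta\chi_x\Big),\qquad \int\Big(-\frac{(x^2+y^2)Q}{2\epsilon}+\theta\,(x\chi_y-y\chi_x)\Big).
$$

## 5. Accuracy on the vortical timescale

In this section constants may depend on $s$, $b$, the domain and the size of the data. They do not depend on $\epsilon$, $N$ or $K$.

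### *(a) A linear estimate*

Fix any Hamiltonian of the form (3.11). Let $\sigma(t)$ and $\tilde\sigma(t)$ be bounded in $|\cdot|_s$, with time derivatives bounded in $H^2$. Let $\Sigma$ be the average of the Hessian of the Hamiltonian over the segment joining them. Then $X(\sigma)-X(\tilde\sigma)=\Lambda(\sigma-\tilde\sigma)$, where

$$
\Lambda d=L\Sigma d-\epsilon\big(P(Q[d]\,V^\perp+\tilde Q\,W^\perp),0\big),\qquad W=P(\Sigma d)_v .
$$

The operator $\Sigma$ is self-adjoint on $L^2$. The Appendix shows that, for $|\beta|\le k\le s-1$,

$$
\|\Sigma-I\|_{L^2\to L^2}+\|\Sigma_t\|_{L^2\to L^2}\le C\epsilon,\qquad \|[\partial^\beta,\Sigma]d\|_1\le C\epsilon\|d\|_k. \tag{5.1}
$$

Suppose that $d_t=\Lambda d+r$. For $0\le k\le s-1$, consider

$$
\mathcal E=\sum_{|\beta|\le k}\langle\Sigma\,\partial^\beta d,\partial^\beta d\rangle+\|Q[d]\|_k^2 .
$$

For small $\epsilon$ this lies between $\frac12|d|_k^2$ and $2|d|_k^2$.

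In the time derivative of the sum, the leading term $\langle\Sigma\partial^\beta d,L\Sigma\partial^\beta d\rangle$ vanishes because $L$ is skew-adjoint. The terms containing $\Sigma_t$ and $L[\partial^\beta,\Sigma]d$ are $O(\epsilon\mathcal E)$ by (5.1). So are the terms containing $P$, because $Q[d]$ is controlled in $H^k$.

Since $Q[L\,\cdot\,]=0$, we also have

$$
Q[d]_t+\epsilon V\cdot\nabla Q[d]=-\epsilon W\cdot\nabla\tilde Q+Q[r].
$$

Here $V\in H^s$ is non-divergent, $\nabla\tilde Q\in H^{s-1}$, and $\|W\|_k\le C\|d\|_k$. The standard transport estimate therefore applies in $H^k$. Altogether $\mathcal E_t\le C\epsilon\mathcal E+C\mathcal E^{1/2}|r|_k$, and so

$$
|d(t)|_k\le 2e^{C\epsilon t}\Big(|d(0)|_k+C\int_0^t|r|_k\,dt'\Big). \tag{5.2}
$$

### *(b) Existence*

Apply (5.2) to a solution $\sigma$, first with $d=\sigma$, $\tilde\sigma=0$ and $k=0$. Then apply it with $d=\sigma_x$ and $d=\sigma_y$, taking $\tilde\sigma=\sigma$ and $k=s-1$. This is allowed because $X$ commutes with translations. We obtain

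$$
|\sigma(t)|_s\le C_se^{C\epsilon t}|\sigma(0)|_s ,
$$

where $C_s$ depends only on $s$. By continuity, data with $|\sigma(0)|_s\le M$ remain bounded by $2C_sM$ up to a time $T/\epsilon$, with $T>0$ independent of $\epsilon$, $N$ and $K$.

The same calculation applies to the approximations $\sigma_t=\Pi X(\sigma)$, $\sigma=\Pi\sigma$, where $\Pi$ is a sharp Fourier cutoff, since $\Pi L$ is still skew-adjoint. By (5.2) with $k=0$, these approximations form a Cauchy sequence as the cutoff is removed, and the limiting solution is unique. It is bounded in $|\cdot|_s$ and continuous in $|\cdot|_{s-1}$.

### *(c) Error bounds*

Let an asterisk mark quantities belonging to the model of order $N$. Unmarked quantities now belong to the exact system. Put

$$
\delta=(C_0\epsilon)^{N+1}+\epsilon K^{4-s}, \tag{5.3}
$$

where the second term is omitted if $K=\infty$. Use the bound (A.2) and $\|(I-S)f\|_k\le K^{-\ell}\|f\|_{k+\ell}$, inserting the filter in one argument at a time. For a suitable $C_0$, this gives, on bounded sets of $H^s$,

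$$
\|\mathcal H'-\mathcal H_*'\|_4\le C\delta,\qquad \|(\mathcal H''-\mathcal H_*'')d\|_3\le C\delta\|d\|_{s-1}. \tag{5.4}
$$

The first inequality shows that $|X(\sigma_*)-X_*(\sigma_*)|_3\le C\delta$. For equal initial data, (5.2) then gives $|\sigma-\sigma_*|_3\le C\delta t$ up to time $T/\epsilon$.

The physical fields obey the same bound. By (3.6), $\sup|\Phi-\Phi_*|\le C\epsilon\delta(t+t^2)\le C\delta t$. The fields $w$ and $j$ are Lipschitz functions of $\sigma$ in $H^3$, and $u$ and $\eta$ have bounded gradients, so the claim follows from (3.3).

Now take two initial states. Let $d$ be the difference of the exact solutions and $d_*$ the difference of the model solutions. Then

$$
(d-d_*)_t=\Lambda(d-d_*)+(\Lambda-\Lambda_*)d_* .
$$

The operators $\Lambda$ and $\Lambda_*$ differ through their Hamiltonians, an effect bounded by (5.4). They also differ through their coefficients, which are $O(\delta t)$ apart in $|\cdot|_3$ and always carry a factor $\epsilon$. Therefore

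$$
|(\Lambda-\Lambda_*)d_*|_2\le C\delta(1+\epsilon t)|d_*|_{s-1}\le C\delta\,|d(0)|_{s-1},
$$

where (5.2) was used for $d_*$. One more application of (5.2) completes the proof of the main result.

**Theorem 2.** *Let $s\ge4$ and $M>0$. There are positive constants $\epsilon_0,T,C,C_0$, independent of $N$ and $K$, with the following properties for $\epsilon\le\epsilon_0$. For data with $|\sigma(0)|_s\le M$, the shallow-water system and every model (3.11) have unique solutions on $0\le t\le T/\epsilon$, and*

$$
|\sigma-\sigma_*|_3+\sup|u-u_*|+\sup|\eta-\eta_*|\le C\delta t. \tag{5.5}
$$

*For any two such initial states, the exact and model differences satisfy*

$$
|d(t)-d_*(t)|_2\le C\delta t\,|d(0)|_{s-1}. \tag{5.6}
$$

No balance condition is imposed on the data. Without the filter, the error at $t=T/\epsilon$ is $O((C_0\epsilon)^N)$. The hierarchy thus converges geometrically at fixed small $\epsilon$. With $K=\epsilon^{-1/4}$, the order of accuracy is unchanged provided $s\ge4N+4$.

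The bound (5.6) is proportional to the size of the disturbance. Already at $N=1$, a wave of arbitrarily small amplitude on an evolving vortical flow is predicted with relative error $O(\epsilon)$ over the vortical timescale. No lower bound on the wave amplitude is needed.

## 6. Nonlinear stability and bounds on gravity-wave emission

We now take $N$ and $K$ finite, and write $\mathcal H$ for $\mathcal H^{N,K}$. Primes on fields denote disturbances.

### *(a) Basic states and pseudoenergy*

For fields depending only on $y$, we have $\det A=0$ and $w=v$. Hence $\mathcal H_n=\frac12\int\theta^{n+2}$ for $n\ge1$, and

$$
m=v,\qquad \pi=\theta+\tfrac12\sum_{n=1}^N(n+2)\,\epsilon^nS\big[(S\theta)^{n+1}\big]. \tag{6.1}
$$

On the cylinder, a zonal state $\sigma_0=((U(y),0),\theta_0(y))$ is steady if $bU=-d\pi_0/dy$. We assume that $\sigma_0$ and all its derivatives are bounded. It need not decay, as the Appendix explains.

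Suppose that, for some constant $\alpha$,

$$
(\epsilon U+\alpha)\frac{dQ_0}{dy}<0\quad\text{for all }y,\qquad \kappa\equiv1-|\alpha|>0. \tag{6.2}
$$

These are the conditions of NS, which correspond to the linear criterion of Ripa (1983). For $b\neq0$ and small $\epsilon$, they hold with $\alpha=O(\epsilon)$ for $\theta_0=\arctan(y/\ell)$ with $\ell$ large.

By (6.2), $Q_0$ has an inverse $Y$. For $q$ in the closure of the range of $Q_0$, define

$$
\mathcal B(q,y)=\int_{Y(q)}^{y}\Big(U(\bar y)+\frac\alpha\epsilon\Big)\big(q-Q_0(\bar y)\big)\,d\bar y\ \ge0 .
$$

Let $\sigma=\sigma_0+\sigma'$ with $|\sigma'|_s$ finite, and put $g'=(m',\pi')=\mathcal H'(\sigma)-\mathcal H'(\sigma_0)$. Following Arnol'd (1966) and NS, consider

$$
\mathcal A=\int_0^1(1-\lambda)\langle\mathcal H''(\sigma_0+\lambda\sigma')\sigma',\sigma'\rangle\,d\lambda+\alpha\int\theta'\chi'_x+\int\mathcal B(Q,y). \tag{6.3}
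$$

We check that $\mathcal A$ is conserved. The disturbance obeys

$$
\sigma'_t=Lg'-\epsilon\big(P(QV'^\perp+Q'V_0^\perp),0\big),\qquad V_0=(U,0). \tag{6.4}
$$

The first term of (6.3) has gradient $g'$, so its rate of change is $-\epsilon\int UQ'V_2'$.

That term is also invariant under translation of $\sigma'$ in $x$. Hence

$$
0=\langle g',\sigma'_x\rangle=\int\big(m'\cdot\nabla\chi'_x+V_2'\operatorname{curl}v'+\pi'\theta'_x\big).
$$

From (6.4) we have $\theta'_t=-\nabla\cdot m'$ and $\nabla\chi'_t=-bV'^\perp-\nabla\pi'$. Therefore

$$
\frac{d}{dt}\int\theta'\chi'_x=\int\big(m'\cdot\nabla\chi'_x+\pi'\theta'_x+b\,\theta'V_2'\big)=-\int Q'V_2'.
$$

Finally, $Q$ is constant along the area-preserving flow of $\epsilon V$. Differentiating $\mathcal B$ along that flow shows that the last term of (6.3), if finite initially, changes at the rate $\int(\epsilon U+\alpha)Q'V_2'$. The three contributions cancel.

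The same conclusion holds on any of the three domains for $\sigma_0=0$. In that case we take $\alpha=0$ and $\mathcal B=0$, and $\mathcal A$ is the energy.

### *(b) Stability*

The filter satisfies $\|S\sigma'\|_2\le CK^2\|\sigma'\|_0$. By (A.1),

$$
\|\mathcal H''(\sigma_0+\lambda\sigma')-I\|_{L^2\to L^2}\le C_1\big(\epsilon\|\sigma_0\|_{C^2}+\epsilon K^2\|\sigma'\|_0\big) \tag{6.5}
$$

whenever the right-hand side is small, with $C_1$ independent of $N$ and $K$. Also $|\int\theta'\chi'_x|\le\frac12\|\sigma'\|_0^2$. So, while the left-hand side of (6.5) is at most $\kappa/2$,

$$
\tfrac14\kappa\|\sigma'\|_0^2+\int\mathcal B\ \le\ \mathcal A\ \le\ \|\sigma'\|_0^2+\int\mathcal B. \tag{6.6}
$$

Let $\mathcal D$ be the initial value of the right-hand side of (6.6). Assume that

$$
\epsilon\|\sigma_0\|_{C^2}+\epsilon K^2(\mathcal D/\kappa)^{1/2}\le c\,\kappa, \tag{6.7}
$$

where $c$ is a small constant depending only on $b$, $\varrho$ and the domain. Then (6.6) is valid throughout the ball $\|\sigma'\|_0^2\le9\mathcal D/\kappa$. Conservation of $\mathcal A$ gives $\|\sigma'\|_0^2\le4\mathcal D/\kappa$ there, so the solution cannot reach the boundary of the ball.

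### *(c) Global regularity*

It remains to show that the solution stays smooth. Constants may now depend on all parameters and on the time interval.

The field $g'-\sigma'$ has wavenumbers at most $2K$, and is bounded in $L^2$ in terms of $\|\sigma'\|_0$. All its Sobolev norms are therefore bounded. We denote such terms by $\Gamma$. From (6.4),

$$
Q'_t+\epsilon V\cdot\nabla Q'=-\epsilon V_2'\frac{dQ_0}{dy},\qquad \theta'_t=-\Delta'+\Gamma,\qquad \Delta'_t=(b^2-\nabla^2)\theta'+bQ'+\Gamma .
$$

Transport of $Q$ bounds $\|Q'\|_{L^\infty}$, and the first equation bounds $\|Q'\|_0$. The Klein–Gordon energy estimate for the other two equations then bounds $\|\theta'\|_1$.

Since $\operatorname{curl}V'=Q'+b\theta'+\Gamma$, we have $\|V'\|_{s+1}\le C(1+|\sigma'|_s)$. Moreover, each dyadic frequency block of $\nabla V'$ is bounded in $L^\infty$ by $C(1+\|Q'\|_{L^\infty}+\|\theta'\|_1)$. Summing the blocks, and using the $H^s$ norm for the highest ones, gives the logarithmic bound familiar from Beale, Kato & Majda (1984):

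$$
\|V'\|_{C^1}\le C\log(e+|\sigma'|_s).
$$

For $|\beta|\le s$, Moser's product inequality gives

$$
\|[\partial^\beta,V'\cdot\nabla]Q'\|_0\le C\big(\|\nabla V'\|_{L^\infty}\|Q'\|_s+\|Q'\|_{L^\infty}\|V'\|_{s+1}\big).
$$

Apply it also to $Q'V'$ in (6.4), and use the skew-adjointness of $L$. This yields

$$
\frac{d}{dt}|\sigma'|_s\le C\big(1+\|Q'\|_{L^\infty}+\|V'\|_{C^1}\big)(1+|\sigma'|_s).
$$

With Sobolev embedding, this inequality gives local existence by Fourier truncation, and the corresponding $L^2$ estimate for differences gives uniqueness. With the logarithmic bound, it excludes blow-up.

**Theorem 3.** *Let $N$ and $K$ be finite. Let $\sigma_0$ be the state of rest, or a steady zonal flow on the cylinder satisfying (6.2). Every disturbance with $|\sigma'(0)|_s<\infty$ that satisfies (6.7) gives a unique global solution of the model of order $N$, and for all $t\ge0$*

$$
\int|\nabla\chi|^2\le\|\sigma'(t)\|_0^2\le\frac{4\mathcal D}{1-|\alpha|}. \tag{6.8}
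$$

For $K=\epsilon^{-1/4}$ and fixed $\kappa$, condition (6.7) allows $\mathcal D$ to be as large as a constant times $1/\epsilon$. This is far beyond the range of amplitudes in Theorem 2.

As in Shepherd (1988) and NS, an unstable jet may be regarded as a finite disturbance to a stable one. The basic state has no divergent part, so (6.8) then bounds the divergent kinetic energy that the instability can ever produce. The bound is uniform in the order of the model.

## 7. Scattering of a weak wave by a jet

For $N=0$, Theorem 2 gives no accuracy at times of order $1/\epsilon$. We show that this reflects a real error.

On the torus, take the steady zonal flow

$$
U=2\cos2ly,\qquad \theta_0=-\frac bl\sin 2ly+O(\epsilon),
$$

with $l$ a non-zero integer. Let $e_\pm$ be the eigenvectors of $L$ with wavevectors $\mathbf k_\pm=(k,\pm l)$ and eigenvalue $-i\omega$, where $\omega^2=b^2+k^2+l^2$. They are

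$$
e_\pm=\Big(\frac{\omega\mathbf k_\pm-ib\,\mathbf k_\pm^\perp}{k^2+l^2},\,1\Big)e^{i\mathbf k_\pm\cdot\mathbf x},\qquad |e_\pm|^2=\frac{2\omega^2}{k^2+l^2}\ \text{pointwise}.
$$

The linearized operator is $L+\epsilon L_1+O(\epsilon^2)$. The fields $L_1e_\pm$ contain finitely many modes, and only $e_\mp$ among them is resonant. The other modes are removed by an $O(\epsilon)$ correction, which leaves a residual $O(\epsilon^2)$. By (5.2), the linearized solution starting from $e_+$ is

$$
e^{-i\omega t}\big[\cos(\epsilon|\mu|t)\,e_++a(t)\,e_-\big]+O(\epsilon),\qquad |a(t)|=|\sin(\epsilon|\mu|t)|, \tag{7.1}
$$

on times of order $1/\epsilon$. Here $\mu=-\langle e_-,L_1e_+\rangle/\|e_-\|_0^2$. In the two cases below, the term $P(QV^\perp)$ makes no contribution to $\mu$. The model of NS therefore has $\mu=0$. Every model with $N\ge1$, including the exact system, has

$$
\mu=i\omega\,\langle e_-,\mathcal H_1''(\sigma_0)e_+\rangle/\|e_-\|_0^2,
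$$

provided the filter leaves these modes and the jet unchanged.

*(a) Normal incidence, $k=0$ and $b\ne0$.* All fields are zonal, so $P(QV^\perp)=0$ and $\mathcal H_1=\frac12\int\theta^3$. The coefficient of $e^{-2ily}$ in $\theta_0$ is $-ib/(2l)$. Thus

$$
\mu=\frac{3bl}{4\omega}.
$$

*(b) Oblique incidence without rotation, $b=0$.* The waves have $Pv'=0$ and $Q'=0$. The part of (3.10) that is quadratic in the wave field is $-\int U\,(A'\nabla\chi')_1$, which gives

$$
\mu=\frac{ik(k^2-l^2)}{k^2+l^2}.
$$

For every $b$ there are thus waves that shallow-water flow reflects completely in a time of order $1/\epsilon$, and that the model of NS does not reflect at all. Such scattering is a well-known feature of (2.1) (see Ward & Dewar 2010). The cubic Hamiltonian captures it with error $O(\epsilon)$.

## 8. Conclusion

The operator that NS introduced as an approximation describes shallow-water flow exactly, once depth is represented by an optimal map and potential vorticity is carried to the reference positions. Their model is then the first member of a convergent Hamiltonian hierarchy. This removes both of the shortcomings they identified: the approximation is now systematic, and it is accurate for arbitrarily weak waves. Their Casimirs and momentum invariants hold at every order, as does a finite-amplitude form of their stability theorem.

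There are limitations. The energy is not quadratic for $N\ge1$. Section 7 shows that this is the price of correct scattering, if the operator and the linear dynamics are kept. Theorem 3 requires the filter and the amplitude condition (6.7), whereas the theorem of NS for $N=0$ has no amplitude restriction. Theorem 3 also concerns the models alone. Their agreement with shallow-water flow is proved only up to time $T/\epsilon$, for fixed $b$, and for data with finite Sobolev norms. Walls, topography and flows with shocks are not treated.

## Appendix. Multilinear estimates

Write $\mathcal H_n(\sigma)=h_n(\sigma,\dots,\sigma)$ and $\mathcal H_n'(\sigma)=B_n(\sigma,\dots,\sigma)$, with $h_n$ and $B_n$ symmetric and multilinear. We claim that

$$
|h_n(f_1,\dots,f_{n+2})|\le C^{n+1}\|f_1\|_0\|f_2\|_0\prod_{i\ge3}\|f_i\|_2, \tag{A.1}
$$

$$
\|B_n(f_1,\dots,f_{n+1})\|_k\le C_k^{n+1}\prod_i\|f_i\|_k\qquad(k\ge2). \tag{A.2}
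$$

Expanding (3.2) and (3.5) expresses $h_n$ as a linear combination of trees. The sum of the absolute values of the coefficients is at most $C^{n+1}$, and each tree has $O(n+1)$ vertices. The leaves are the arguments, and the edges carry bounded Fourier multipliers. Each vertex is either a pointwise product or the polarization of

$$
\int v\cdot Z=-\int\psi\,\partial(\xi_1,\xi_2),\qquad \nabla^\perp\psi=Pv .
$$

On the torus $\nabla^\perp\nabla^{-2}$ is bounded, so this last vertex is a product followed by a bounded multiplier. In the plane we use the inequality of Wente (1969; see Brezis & Coron 1984):

$$
\Big|\int f_1\,\partial(f_2,f_3)\Big|\le C\|\nabla f_1\|_0\|\nabla f_2\|_0\|\nabla f_3\|_0. \tag{A.3}
$$

Both sides are conformally invariant. The cylinder is conformal to the plane with a point removed, and a point has zero capacity, so (A.3) also holds there. On these two domains the vertex is therefore bounded on $L^2\times L^2\times L^2$.

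Every vertex commutes with translations. By Leibniz's rule, it maps $H^k$ inputs to an $H^k$ output along any of its edges, for $k\ge2$. This proves (A.2).

For (A.1), follow the path in the tree from $f_1$ to $f_2$. Each side branch is bounded in $H^2\subset L^\infty$, so each vertex on the path acts as a bounded operator on $L^2$. The filter has norm at most one on every $H^k$, and changes neither estimate.

The first inequality in (5.1) follows by summing (A.1) over $n$. For the second, the commutator and its first derivatives consist, at order $\epsilon^n$, of at most $C(n+1)^{s+1}$ terms of the form

$$
\epsilon^nB_n(\partial^{\beta_1}\bar\sigma,\dots,\partial^{\beta_n}\bar\sigma,\partial^\nu d),\qquad n\ge1,\quad |\nu|\le k,\quad |\nu|+\sum_i|\beta_i|\le k+1\le s,
$$

where $\bar\sigma$ lies on the segment joining $\sigma$ to $\tilde\sigma$. There are two cases.

- If $|\nu|\ge k-1$, then $\sum|\beta_i|\le2$. Use (A.1) with $\partial^\nu d$ in $L^2$ and the other factors in $H^2$.
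- If $|\nu|\le k-2$, put the most differentiated factor $\bar\sigma$ in $L^2$ and $\partial^\nu d$ in $H^2$. The remaining factors carry at most $s/2\le s-2$ derivatives, so they also lie in $H^2$.

Summation over $n$ gives (5.1).

Finally, consider the bounded zonal fields of Section 6. On such fields $P$ and $R$ act as constant matrices, $P(v_1,v_2)=(v_1,0)$ and $R\theta=\operatorname{diag}(0,\theta)$, and $S$ is convolution with an integrable kernel. The form in (A.3) is totally antisymmetric, and vanishes if two arguments are zonal. If $f_3=f_3(y)$, it equals $\int f_1\,\partial_xf_2\,(df_3/dy)$. Subtracting the zonal mean of $f_1$ and using Poincaré's inequality in $x$, we bound this by

$$
C\,\|df_3/dy\|_{L^\infty}\|\nabla f_1\|_0\|\nabla f_2\|_0 .
$$

The side branches may therefore be sums of zonal $C^2$ fields and $H^2$ fields. This defines the gradient and Hessian about $\sigma_0$, and shows that (A.1) holds with $\|\sigma_0\|_{C^2}$ in place of any of its $H^2$ norms.
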